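# A Short Proof of Asymptotically Minimax Regret for Bayes Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the worst case regret of codes for a smooth family of stochastic processes, over the strings whose maximum likelihood estimate lies in a compact convex set. Takeuchi and Barron showed that the minimax regret is attained asymptotically by a Jeffreys mixture with a boundary correction and a small exponentially tilted component. We give a short proof of this theorem for the same mixture. It rests on one inequality for Laplace integrals, obtained from Taylor's formula and Jensen's inequality, and it treats all strings alike. The three regularity assumptions that the original proof places on the empirical Fisher information turn out to be unnecessary. In particular, the theorem covers curved exponential families with unbounded sufficient statistics.

**Index Terms.** Universal coding, regret, Bayes mixture, Jeffreys prior, Laplace approximation, stochastic complexity.

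## I. Introduction

We are concerned with coding and prediction of a string $x^n$ under logarithmic loss, in competition with a $d$-dimensional family of densities $p(x^n|\theta)$. A strategy is a probability density $q$. Its regret at $x^n$ is $\log(p(x^n|\hat\theta)/q(x^n))$, where $\hat\theta$ is the maximum likelihood estimate (MLE). The aim is to make the regret small for every string whose MLE lies in a given set $K$.

Shtarkov [2] showed that the normalized maximum likelihood is exactly minimax. Under regularity conditions, Rissanen [3] evaluated its regret as

$$
\frac d2\log\frac n{2\pi}+\log\int_K|J(\theta)|^{1/2}d\theta+o(1), \tag{1}
$$

where $J$ is the Fisher information. Bayes mixtures with priors close to that of Jeffreys are asymptotically minimax for expected regret (Clarke and Barron [4]), and they attain (1) for discrete memoryless sources (Xie and Barron [5]).

Outside exponential families the Jeffreys mixture does not attain (1) in general. The Laplace approximation shows an excess regret of $\frac12\log(|\hat J(\hat\theta)|/|J(\hat\theta)|)$, where $\hat J$ is the empirical Fisher information. A further excess appears when $\hat\theta$ is near the boundary of $K$. The main theorem of Takeuchi and Barron [1, Section V] removes both. It uses a boundary correction of the prior, and it puts a small weight on a family tilted by $\hat J-J$. The tilting goes back to [6], and Miyamoto, Barron and Takeuchi [7] applied it to two-part codes.

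The proof in [1], the only one we know, takes seven lemmas, a proposition and four appendices. It divides the strings into two classes according to the size of $\hat J-J$ at the MLE, and makes a separate Laplace approximation for each class. It needs three assumptions, uniform over all strings, to keep $\hat J$ near the MLE comparable with $\hat J$ at the MLE.

Our proof has three short lemmas and a single Laplace integral. It makes no division of the strings and uses none of those three assumptions. The mixture, including the tilting and the boundary correction, is that of [1]; our contribution is the analysis. We also make explicit a growth condition which the proof in [1] uses without listing it. The condition is automatic for i.i.d. families, and the theorem is false if it is omitted.

Section II fixes notation and Section III proves the key inequality. Section IV gives a short proof of the lower bound, which is included for completeness and is not used afterwards. Section V proves the main theorem (Theorem 2). Section VI treats special cases, and the Appendix discusses the growth condition.

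## II. Preliminaries

Let $S=\{p(\cdot|\theta):\theta\in\Theta\}$, $\Theta\subset\mathbb R^d$, be a family of stochastic processes, with densities $p(x^n|\theta)$ relative to $\sigma$-finite measures $\nu_n$. Independence is not assumed. We suppose that $\log p(x^n|\theta)$ is twice continuously differentiable in $\theta$ on the interior $\Theta^\circ$, and that the MLE is chosen measurably. The empirical Fisher information and the Fisher information are

$$
\hat J(\theta,x^n)=-\frac1n\nabla^2\log p(x^n|\theta),\qquad J_n(\theta)=E_\theta\hat J(\theta,x^n).
$$

Throughout, $K\subset\Theta^\circ$ is compact and convex with non-empty interior, and $\mathcal K=\{x^n:\hat\theta\in K\}$. For $x^n\in\mathcal K$ the gradient of the log likelihood vanishes at $\hat\theta$, even when $\hat\theta$ is on the boundary of $K$. The maximum regret of $q$, the Jeffreys integral and the Jeffreys prior on $K$ are

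$$
\bar r_n(q)=\sup_{x^n\in\mathcal K}\log\frac{p(x^n|\hat\theta)}{q(x^n)},\qquad
C_{J,n}=\int_K|J_n(\theta)|^{1/2}d\theta,\qquad
w_{J,n}(\theta)=\frac{|J_n(\theta)|^{1/2}}{C_{J,n}}.
$$

For matrices, $|M|$ is the determinant, $\|M\|_s$ the spectral norm, $\|M\|$ the Frobenius norm, and $M\cdot M'=\sum_{ij}M_{ij}M'_{ij}$. Inequalities between symmetric matrices refer to the semidefinite order. We write $N_R=\{z\in\mathbb R^d:|z|\le R\}$, and $\Phi$ for the standard normal measure on $\mathbb R^d$.

**Assumption 1.** The functions $J_n$, $n\ge1$, are equicontinuous on $K$, and there are constants $\lambda_\pm>0$ such that $\lambda_-I\le J_n(\theta)\le\lambda_+I$ for all $n$ and all $\theta\in K$.

We use local coordinates around a point $\theta_0\in K$:

$$
\theta_z=\theta_0+(nJ_n(\theta_0))^{-1/2}z,\qquad
K_n(\theta_0)=\{z:\theta_z\in K\}=(nJ_n(\theta_0))^{1/2}(K-\theta_0).
$$

The set $K_n(\theta_0)$ is convex and contains $0$. For each fixed $R$, Assumption 1 gives

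$$
G_z:=J_n(\theta_0)^{-1/2}J_n(\theta_z)J_n(\theta_0)^{-1/2}\longrightarrow I\qquad(n\to\infty), \tag{2}
$$

uniformly in $\theta_0\in K$ and $z\in N_R\cap K_n(\theta_0)$.

## III. The Key Inequality

Tilting raises the likelihood at every $\theta$ where $\hat J$ differs from $J_n$, and not only at the MLE. We keep this gain inside the integral over $\theta$. The likelihood can fall faster than the Gaussian curve only if $\hat J$ is too large somewhere on the way out from the MLE. The next lemma shows that the gain collected there makes up for the loss, however irregular $\hat J$ may be.

**Lemma 1.** *Let $D\subset N_R$ be a compact convex set containing $0$. Let $f$ be twice continuously differentiable near $D$, with $f(0)=0$ and $\nabla f(0)=0$. Suppose that $\nabla^2f(z)\le(1+v(z))I$ on $D$, where $v\ge0$ is continuous. Then, for $0<\eta<1$ and $A=R^2/\eta$,*

$$
\int_De^{-f(z)+Av(z)}dz\ \ge\ e^{-d\eta}\int_De^{-|z|^2/2}dz .
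$$

*Proof:* Put $h=-f+Av$ and $\bar v(z)=\int_0^1v(sz)\,ds$. For $z\in D$ and $0\le t\le1$, Taylor's formula gives

$$
f(tz)\le|z|^2\int_0^t(t-s)(1+v(sz))\,ds\le\frac{|z|^2}2+R^2\bar v(z).
$$

Let $T$ equal $1$ with probability $1-\eta$, and be uniform on $(0,1)$ with probability $\eta$. Then $E\log T=-\eta$ and $A\,Ev(Tz)\ge A\eta\,\bar v(z)=R^2\bar v(z)$. Hence $Eh(Tz)\ge-|z|^2/2$. Since $TD\subset D$, a change of variables and Jensen's inequality yield

$$
\int_De^{h}dz\ \ge\ E\int_DT^de^{h(Tz)}dz\ \ge\ \int_De^{\,d\,E\log T+Eh(Tz)}dz\ \ge\ e^{-d\eta}\int_De^{-|z|^2/2}dz .\qquad\blacksquare
$$

*Remark:* The ingredients are familiar. Jensen's inequality is a standard way to bound a Bayes mixture from below (see, e.g., Kakade and Ng [8]). Shrinking a convex set toward the optimum is the device of Blum and Kalai [9]. Averaging a derivative along rays is as in the usual proof of Morrey's inequality [10, Section 5.6.2]. We have not seen them combined in this way.

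## IV. Lower Bound

The following condition is used in this section only. It corresponds to Assumptions $1''$ and $3''$ of [1].

**Assumption 2.** For each $\theta\in K^\circ$, the MLE converges to $\theta$ in $P_\theta$-probability. Moreover, for each $\eta>0$ there is a $\delta>0$ such that, with $P_\theta$-probability tending to one, $\hat J(\theta',x^n)\ge(1-\eta)J_n(\theta)$ whenever $|\theta'-\theta|\le\delta$.

**Theorem 1.** *Under Assumptions 1 and 2,*

$$
\liminf_{n\to\infty}\Big(\inf_q\bar r_n(q)-\frac d2\log\frac n{2\pi}-\log C_{J,n}\Big)\ge0 .
$$

*Proof:* Fix $0<\eta<1$. Let $\mathcal N_\theta$ be the set of strings with $\hat\theta\in K^\circ$ and

$$
p(x^n|\theta)|J_n(\theta)|^{1/2}\le e^{\eta}\,p(x^n|\hat\theta)\,|J_n(\hat\theta)|^{1/2}\,e^{-n(1-\eta)(\theta-\hat\theta)^tJ_n(\hat\theta)(\theta-\hat\theta)/2}. \tag{3}
$$

Let $\theta\in K^\circ$. By Assumptions 1 and 2, there is a ball in $K^\circ$ centered at $\theta$ such that the following hold with probability tending to one: the ball contains $\hat\theta$, we have $|J_n(\theta)|^{1/2}\le e^\eta|J_n(\hat\theta)|^{1/2}$, and $\hat J\ge(1-\eta)J_n(\hat\theta)$ throughout the ball. Taylor's formula at $\hat\theta$ then gives (3). Thus $P_\theta(\mathcal N_\theta)\to1$.

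For any density $q$ we have $p(x^n|\hat\theta)\le e^{\bar r_n(q)}q(x^n)$ on $\mathcal K$. Insert this in (3) and integrate over the pairs with $\theta\in K$ and $x^n\in\mathcal N_\theta$. On the right, carry out the Gaussian integral over $\theta$ first. By Tonelli's theorem,

$$
\int_KP_\theta(\mathcal N_\theta)|J_n(\theta)|^{1/2}d\theta\le e^{\eta+\bar r_n(q)}\Big(\frac{2\pi}{n(1-\eta)}\Big)^{d/2}.
$$

The boundary of $K$ has measure zero, so by dominated convergence the left side is $(1-o(1))C_{J,n}$. Take logarithms, let $n\to\infty$, and then let $\eta\to0$. $\blacksquare$

*Remark:* This is a shortened form of the exchange of integrals in [1, Lemma 1]. For an i.i.d. family with continuous positive definite $J$, the same proof applies to any $K$ such that $0<\int_K|J|^{1/2}<\infty$ and $K\setminus K^\circ$ has measure zero, as in [1, Theorem 1].

## V. Upper Bound

We first recall the two components of the mixture of [1]. Let $\mathcal B=(-b/2,b/2)^{d\times d}$ with $b>0$, and define

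$$
V_n(\theta)=J_n(\theta)^{-1/2}\hat J(\theta,x^n)J_n(\theta)^{-1/2}-I,\qquad
\psi_n(\theta,\beta)=\frac1n\log E_\theta\,e^{nV_n(\theta)\cdot\beta}.
$$

**Assumption 3.** There is a sequence $\lambda_n=o(n/\log n)$ such that $\psi_n(\theta,\beta)\le\lambda_n\|\beta\|^2/2$ for all $\theta\in K$ and $\beta\in\mathcal B$.

The tilted densities are $p(x^n|\theta)e^{n(V_n(\theta)\cdot\beta-\psi_n(\theta,\beta))}$. Mixing them with the Jeffreys prior on $\theta$ and the uniform prior on $\beta$ gives

$$
\bar m(x^n)=\int_Kp(x^n|\theta)L_n(\theta)w_{J,n}(\theta)d\theta,\qquad
L_n(\theta)=b^{-d^2}\int_{\mathcal B}e^{n(V_n(\theta)\cdot\beta-\psi_n(\theta,\beta))}d\beta .
$$

The boundary corrected prior, called the ideal prior in [1, Definition 1], is

$$
w_n(\theta)=\frac{|J_n(\theta)|^{1/2}}{Z_n\,\rho_n(\theta)},\qquad
\rho_n(\theta)=\Phi\big(N_{\sqrt n\epsilon_n}\cap\alpha_n^{-1}K_n(\theta)\big),\qquad\theta\in K,
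$$

where $Z_n$ is the normalizing constant. We require only that

$$
\sqrt n\,\epsilon_n\to\infty,\qquad\alpha_n\to\infty,\qquad\alpha_n/\sqrt n\to0 . \tag{4}
$$

The first lemma of this section bounds the gain from tilting at each $\theta$.

**Lemma 2.** *Suppose Assumption 3 holds, and let $A,\eta,\kappa>0$. For all large $n$, all $\theta\in K$ and all $x^n$,*

$$
1+n^{-\kappa}L_n(\theta)\ \ge\ \exp\big(A\|V_n(\theta)\|_s-\eta\big).
$$

*Proof:* Write $V=V_n(\theta)$, $y=A\|V\|_s-\eta$, $k=\kappa+d^2+1$ and $\sigma=kA(\log n)/(\eta n)$. Consider the cube of those $\beta$ with $\sigma\le\pm\beta_{ij}\le2\sigma$ for all $i,j$, where each sign is that of $V_{ij}$ (plus if $V_{ij}=0$). For large $n$ this cube lies in $\mathcal B$ and has prior probability $(\sigma/b)^{d^2}\ge n^{-d^2}$. On it, again for large $n$,

$$
V\cdot\beta\ge\sigma\sum_{ij}|V_{ij}|\ge\sigma\|V\|_s,\qquad n\psi_n(\theta,\beta)\le2d^2n\lambda_n\sigma^2\le\log n .
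$$

Therefore

$$
n^{-\kappa}L_n(\theta)\ge n^{-k}e^{n\sigma\|V\|_s}=e^{(k/\eta)(\log n)\,y}.
$$

Once $k\log n\ge\eta$, this is at least $e^y$ for $y\ge0$. For $y<0$ we have $1\ge e^y$. $\blacksquare$

The second lemma shows that the prior makes up for the Gaussian mass cut off by the boundary of $K$.

**Lemma 3.** *Suppose Assumption 1 and (4) hold.*

*(a) There is a $c>0$ such that $w_{J,n}\ge c\,w_n$ on $K$ for all large $n$.*

*(b) For each $\eta>0$ there is an $R\ge1$ such that, for all large $n$, all $\theta_0\in K$ and all $z\in D:=N_R\cap K_n(\theta_0)$,*

$$
w_n(\theta_z)\ \ge\ \frac{e^{-\eta}\,|J_n(\theta_0)|^{1/2}}{C_{J,n}\,\Phi(D)} .
$$

*Proof:* For $\theta\in K$ let $W=J_n(\theta)^{1/2}(K-\theta)$. This set has volume at least $\lambda_-^{d/2}\mathrm{vol}(K)$ and lies in $N_{R_0}$, where $R_0=\lambda_+^{1/2}\mathrm{diam}(K)$. Hence $\Phi(W)\ge c$ for a constant $c>0$. Since $W$ is convex and contains $0$, it is included in $K_n(\theta)=\sqrt n\,W$ and, for large $n$, in $\alpha_n^{-1}K_n(\theta)$. Thus

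$$
\rho_n(\theta)\ge c\quad\text{for large }n,\qquad\quad\Phi(D)\ge c\quad\text{for }R\ge R_0 .
$$

Since $\rho_n\le1$ implies $Z_n\ge C_{J,n}$, part (a) follows.

By (4), $\rho_n(\theta)\to1$ at each interior point of $K$, hence almost everywhere on $K$. Bounded convergence gives $\int_K(1/\rho_n-1)d\theta\to0$, and so $Z_n/C_{J,n}\to1$.

Now choose $R\ge\max(R_0,1)$ with $1-\Phi(N_R)\le c\eta/2$. The number $\rho_n(\theta_z)$ is at most the probability of $K$ under the normal law with mean $\theta_z$ and covariance $\alpha_n^2(nJ_n(\theta_z))^{-1}$. The map $\theta\mapsto\alpha_n^{-1}(nJ_n(\theta_0))^{1/2}(\theta-\theta_0)$ carries this law to the normal law with mean $z/\alpha_n$ and covariance $G_z^{-1}$. By (2), (4) and Scheffé's lemma, the latter law tends to $\Phi$ in total variation, uniformly in $\theta_0$ and $z\in D$. The same map carries $K$ to $\alpha_n^{-1}K_n(\theta_0)$, which is included in $K_n(\theta_0)$ once $\alpha_n\ge1$. Hence

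$$
\rho_n(\theta_z)\le\Phi(K_n(\theta_0))+o(1)\le\Phi(D)+\frac{c\eta}2+o(1)\le\Big(1+\frac\eta2+o(1)\Big)\Phi(D).
$$

Together with $Z_n/C_{J,n}\to1$, $|G_z|\to1$ and $1+\eta/2<e^\eta$, this proves (b). $\blacksquare$

We come to the main theorem.

**Theorem 2.** *Suppose Assumptions 1 and 3 and condition (4) hold. Fix $r>0$ and let*

$$
m_n(x^n)=(1-n^{-r})\int_Kp(x^n|\theta)w_n(\theta)d\theta+n^{-r}\bar m(x^n).
$$

*Then*

$$
\limsup_{n\to\infty}\Big(\sup_{x^n\in\mathcal K}\log\frac{p(x^n|\hat\theta)}{m_n(x^n)}-\frac d2\log\frac n{2\pi}-\log C_{J,n}\Big)\le0 .
$$

*Proof:* Fix $0<\eta<1$, take $R$ from Lemma 3(b), and put $A=R^2/\eta$. Below, $n$ exceeds a threshold which does not depend on $x^n$.

By Lemma 3(a), $w_{J,n}\ge w_n/n$. Lemma 2, with $2A$ in place of $A$ and $\kappa=r+1$, then gives

$$
\begin{aligned}
m_n(x^n)&\ge(1-n^{-r})\int_Kp(x^n|\theta)\big(1+n^{-r-1}L_n(\theta)\big)w_n(\theta)d\theta\\
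&\ge(1-n^{-r})\int_Kp(x^n|\theta)\,e^{2A\|V_n(\theta)\|_s-\eta}\,w_n(\theta)d\theta .
\end{aligned} \tag{5}
$$

Let $x^n\in\mathcal K$, take $\theta_0=\hat\theta$ and $D=N_R\cap K_n(\hat\theta)$, and define

$$
f(z)=\log\frac{p(x^n|\hat\theta)}{p(x^n|\theta_z)},\qquad v(z)=\frac\eta A+2\|V_n(\theta_z)\|_s .
$$

Then $f(0)=0$ and $\nabla f(0)=0$. By (2) we have $G_z\le(1+\eta/A)I$ on $D$, and $\eta/A\le1$. Since $\hat J(\theta,x^n)\le(1+\|V_n(\theta)\|_s)J_n(\theta)$, it follows that

$$
\nabla^2f(z)=J_n(\hat\theta)^{-1/2}\hat J(\theta_z,x^n)J_n(\hat\theta)^{-1/2}\le(1+\|V_n(\theta_z)\|_s)\,G_z\le(1+v(z))I .
$$

Restrict the last integral in (5) to the points $\theta_z$ with $z\in D$. There $d\theta=n^{-d/2}|J_n(\hat\theta)|^{-1/2}dz$, and the exponent equals $Av(z)-2\eta$. Applying Lemma 3(b) and then Lemma 1, we obtain

$$
\frac{m_n(x^n)}{p(x^n|\hat\theta)}
\ \ge\ \frac{(1-n^{-r})e^{-3\eta}}{n^{d/2}\,C_{J,n}\,\Phi(D)}\int_De^{-f(z)+Av(z)}dz
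\ \ge\ (1-n^{-r})\,e^{-(d+3)\eta}\,\frac{(2\pi)^{d/2}}{n^{d/2}\,C_{J,n}} .
$$

The upper limit in the theorem is therefore at most $(d+3)\eta$, and $\eta$ is arbitrary. $\blacksquare$

*Remark (comparison with [1]):* The mixture and the conclusion are those of the main theorem of [1]. The hypotheses compare as follows.

1. Assumption 1 follows from Assumptions $2'''$ and 10 of [1]. We do not need the Lipschitz continuity required there.
2. Assumption 5 of [1] makes $\psi_n$ finite. Both $\psi_n$ and its gradient in $\beta$ vanish at $\beta=0$. So the inequality in Assumption 3 holds with $\lambda_n=\lambda_n^*$, the bound on the Hessian of $\psi_n$ used in [1]. The last display of the proof in [1] diverges only if $\lambda_n^*=o(n^{2\gamma})$, where $\gamma<1/2$ is fixed. This implies our growth condition. The Appendix shows that some such condition is necessary.
3. Assumptions $7'$, 8 and 9 of [1], on the empirical Fisher information, are not used. Neither is Assumption 6, on the continuity of the prior.
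4. Definition 1 of [1] requires $n\epsilon_n^2\to\infty$, $\alpha_n/(\sqrt n\epsilon_n)\to\infty$ and $\epsilon_n\alpha_n\to0$, and these imply (4). The statement in [1] omits $\alpha$ from the notation, but its proof uses the prior of that definition, as we do.

## VI. Regret Bounds for Special Cases

### A. I.i.d. Families

For i.i.d. families, $J_n=J$ and $\psi_n=\psi_1$, and Assumption 3 follows from a bound on exponential moments.

**Corollary 1.** *Let $S$ be i.i.d., with $J$ continuous and positive definite on $K$. Suppose that $E_\theta e^{V_1(\theta)\cdot\beta}\le C_1$ for all $\theta\in K$ and $\beta\in\mathcal B$. Then, under (4), the conclusion of Theorem 2 holds.*

*Proof:* Assumption 1 is clear. For nonzero $\beta\in\mathcal B$, let $t=\min(1,4\|\beta\|/b)$ and $Y=V_1(\theta)\cdot\beta/t$. Since $\pm\beta/t\in\mathcal B$, we have $E_\theta e^{|Y|}\le2C_1$. Also $E_\theta Y=0$ and $e^{tY}\le1+tY+t^2e^{|Y|}$. Hence $\psi_1(\theta,\beta)\le2C_1t^2\le32C_1\|\beta\|^2/b^2$, so Assumption 3 holds with constant $\lambda_n$. $\blacksquare$

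### B. Curved Exponential Families

Let $p(x|\theta)=\exp(\phi(\theta)\cdot T(x)-\Psi(\phi(\theta)))$. Here $\phi$ is twice continuously differentiable, has Jacobian of rank $d$, and takes values in the interior of the natural parameter space of a minimal exponential family. Then $J$ is continuous and positive definite, and

$$
\hat J(\theta,x)-J(\theta)=-\sum_k\big(T_k(x)-E_\theta T_k\big)\nabla^2\phi_k(\theta).
$$

Thus $V_1(\theta)\cdot\beta=h\cdot(T(x)-E_\theta T)$ for a vector $h$ with $|h|=O(\|\beta\|)$, uniformly on $K$. For small $b$, the points $\phi(\theta)+h$ stay in a compact subset of the interior of the natural parameter space. The exponential moments in Corollary 1 are therefore bounded, and the corollary applies.

For unbounded $T$, [1] leaves open whether its general theorem applies, and constructs a different mixture instead. The argument above shows that the general mixture $m_n$ is sufficient.

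## Appendix: On the Growth Condition in Assumption 3

We show that boundedness of $\psi_n$, which is Assumption 5 of [1], is not enough for dependent processes.

Let $d\ge3$ and $x_t=(a_t,y_t)$. The $a_t$ are independent and uniform on $\{1/2,3/2\}$. Given them, the $y_t$ are independent normal vectors with mean $\theta\in\mathbb R^d$ and covariance $I/a_1$. Then

$$
\hat J=a_1I,\qquad J_n=I,\qquad\psi_n(\theta,\beta)=\frac1n\log\cosh\frac{n\,\mathrm{tr}\,\beta}2 .
$$

Here $\psi_n$ is bounded on $\mathcal B$ uniformly in $n$, and $\hat J$ is positive definite and free of $\theta$. So every assumption on the model listed in Section V of [1] holds. However, $\lambda_n^*=nd/4$.

The MLE is the sample mean $\bar y$, and $p(x^n|\hat\theta)=p(x^n|0)\,e^{na_1|\bar y|^2/2}$. Under $\theta=0$ and given $a_1$, the mean $\bar y$ is normal with covariance $I/(na_1)$. Hence every density $q$ satisfies

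$$
e^{\bar r_n(q)}\ \ge\ \int_{\mathcal K}p(x^n|\hat\theta)\,\nu_n(dx^n)=\Big(\frac n{2\pi}\Big)^{d/2}C_{J,n}\;E\,a_1^{d/2}.
$$

For $d\ge3$, strict convexity gives $E\,a_1^{d/2}>1$. So no code attains the bound of Theorem 2 for this family.

## References

[1] J. Takeuchi and A. R. Barron, "Asymptotically minimax regret by Bayes mixtures," arXiv:2406.17929, 2024.

[2] Yu. M. Shtarkov, "Universal sequential coding of single messages," *Problems of Information Transmission*, vol. 23, no. 3, 1987.

[3] J. Rissanen, "Fisher information and stochastic complexity," *IEEE Trans. Inf. Theory*, vol. 42, no. 1, pp. 40–47, 1996.

[4] B. S. Clarke and A. R. Barron, "Jeffreys' prior is asymptotically least favorable under entropy risk," *J. Statist. Plann. Inference*, vol. 41, pp. 37–60, 1994.

[5] Q. Xie and A. R. Barron, "Asymptotic minimax regret for data compression, gambling, and prediction," *IEEE Trans. Inf. Theory*, vol. 46, no. 2, pp. 431–445, 2000.

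[6] J. Takeuchi and A. R. Barron, "Asymptotically minimax regret by Bayes mixtures," in *Proc. IEEE Int. Symp. Information Theory*, 1998.

[7] K. Miyamoto, A. R. Barron, and J. Takeuchi, "Improved MDL estimators using fiber bundle of local exponential families for non-exponential families," arXiv:2311.03852, 2023.

[8] S. M. Kakade and A. Y. Ng, "Online bounds for Bayesian algorithms," in *Advances in Neural Information Processing Systems 17*, 2004.

[9] A. Blum and A. Kalai, "Universal portfolios with and without transaction costs," *Machine Learning*, vol. 35, pp. 193–205, 1999.

[10] L. C. Evans, *Partial Differential Equations*, 2nd ed. American Mathematical Society, 2010.
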